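\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\Am}{A_{\max}}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\alg}{ALG}
\DeclareMathOperator{\cost}{Cost}
\DeclareMathOperator{\mat}{mat}

\title{Coordinating Spot and Contract Supply\\ with Regret Independent of Market Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A freight marketplace prices $L$ loads on a spot market and assigns the unaccepted ones to committed contracts. Kaminsky, Kumar and Lederman showed that shadow prices coordinate these decisions with regret $O(\sqrt L+\gamma\log L)$, where $\gamma$ measures how far the contracts are from being substitutable. We remove the dependence on $L$. If a contract carries at most $u$ loads, then for every fixed $\delta>0$ a polynomial-time algorithm has regret at most $32\sqrt u\,\gamma+\delta$, in units of the largest value of a contract. It needs no regularity of the pricing curves. The linear dependence on $\gamma$ is optimal: regret below a small constant times $\gamma$ is NP-hard to achieve, already for bipartite round-trip contracts. The proof shows that $\gamma$ controls the fluctuations of all loads that can share a contract, and that the fluctuations of the other loads can be captured by a one-parameter family of linear programs.
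\end{abstract}

\section{Introduction}

A digital freight marketplace has two sources of trucks. Contracted capacity is paid for in advance and can be assigned at the last moment. Spot capacity is attracted one load at a time by posting prices. The two decisions interact, because the right price for a load depends on which other loads will be left for the contracts.

\citet{kkl} formalized this problem and proposed the Dual Frank Wolfe algorithm (DFW). Their main result (Theorem~2 there) is that DFW with tolerance $\epsilon$ satisfies
\begin{equation}\label{eq:old}
\alg-\opt\ \le\ \Am\Big(\frac{\sqrt L}{2}+2\gamma\log_2(4L)\Big)+\epsilon .
\end{equation}
Here $\Am$ is the largest cost that a single contract can save, and $\gamma$ is a substitutability parameter that vanishes for lane-level contracts.

We ask which parts of \eqref{eq:old} an efficient algorithm has to pay. The logarithm turns out to come from the analysis. The $\sqrt L$ term is a real loss for DFW, but a different algorithm avoids it. The term $\gamma$ cannot be avoided.

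\subsection{Main Contributions}

\paragraph{Regret independent of market size.}
For every fixed $\delta>0$, we give a polynomial-time algorithm with
\begin{equation}\label{eq:new}
\alg-\opt\ \le\ \Am\big(32\sqrt u\,\gamma+\delta\big),
\end{equation}
where $u$ is the largest number of loads on one contract. For $u\ge2$ this is Theorem~\ref{thm:main}, which holds with $\delta=0$. For $u=1$ it is Theorem~\ref{thm:lane}. Like DFW, our algorithms treat the pricing engine as an oracle and do not need to know $\gamma$. They do not need the Lipschitz condition under which DFW is analyzed.

\paragraph{A matching lower bound.}
There is a constant $c>0$ such that regret $c\gamma\Am$ is NP-hard to achieve, even when $u=2$ and $\gamma=\Theta(L^\tau)$ for any fixed rational $\tau\in(0,1]$ (Theorem~\ref{thm:hard}). The model of \citet{kkl} has $u<1/\nu$, where $\nu$ is a capacity constant. For every fixed bound on $u$, therefore, \eqref{eq:new} is optimal up to a constant factor. We do not determine the best dependence on $u$.

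\paragraph{A sharper analysis of Dual Frank Wolfe.}
DFW itself has regret at most $\Am(\sqrt L/4+2\gamma)+\epsilon$ (Proposition~\ref{prop:dfw}). Its regret can be of order $\sqrt L$ even when $\gamma=0$ (Example~\ref{ex:dfw}).

\subsection{Related Work}

The model, the parameter $\gamma$ and the fluid duality used below are due to \citet{kkl}, and we know of no earlier improvement of \eqref{eq:old}. Lemma~\ref{lem:fluid} refines their coupling argument. They derive approximate convexity from a general stability theorem, which costs a logarithm of the dimension. We use the doubling argument of \citet{hyers} instead.

The closest work on beating a square-root fluid gap is \citet{yan}, who add Gaussian noise to the fluid model of a restless bandit. Their problem is dynamic, has identical arms, and is assumed to have a unique fluid optimum, at which the covariance is frozen. Our loads are heterogeneous and the fluid optimum need not be unique, so the variance must be optimized as well. Independent acceptances with a penalty for exceeding capacity also arise in simultaneous hiring \citep{epstein} and in overbooking, where \citet{freund} obtain bounded loss online. Neither model has a combinatorial assignment stage.

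We borrow several tools. Replacing a standard deviation by a tangent that is linear in the variance is standard in mean-risk optimization. Our rounding follows \citet{barany}, and the normal approximation is that of \citet{goldstein} and \citet{tyurin}. The scheme for lane-level contracts combines moment matching for Bernoulli sums \citep{dp} with dynamic programming, as \citet{de} does for stochastic knapsack.

\section{Model}

\paragraph{Notation.}
We write $x^+=\max\{x,0\}$, $[n]=\{1,\dots,n\}$ and $y(A)=\sum_{\ell\in A}y_\ell$. The vector $y_A$ is $y$ with the coordinates outside $A$ set to zero. For $d\in\R_+^L$, $X\sim d$ means that the $X_\ell\in\{\lfloor d_\ell\rfloor,\lceil d_\ell\rceil\}$ are independent with means $d_\ell$. Throughout, $Z$ is a standard normal variable.

\paragraph{Contracts.}
We follow \citet{kkl}. There are $L$ loads and an integer number $B$ of contracts. A contract can carry any set in a downward-closed family $\A$ that contains all singletons. A load $\ell$ that is neither accepted on the spot market nor put on a contract costs $a_\ell>0$. Let
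\[
u=\max_{A\in\A}|A|,\qquad \Am=\max_{A\in\A}a(A).
\]
For a residual set $X\in\{0,1\}^L$, let $C(X)$ be the least total cost of the loads of $X$ left uncovered by $B$ feasible sets. \citet{kkl} also assume $B>\nu L$ and $uB<(1-\nu)L$ for some $\nu\in(0,1/2)$. Our upper bounds do not use this.

For an integer vector $X\ge0$, let $\B(X)$ be the least number of feasible sets, with repetition, that cover each $\ell$ at least $X_\ell$ times. Extend it by $\B(d)=\E_{X\sim d}\B(X)$. The \emph{substitutability parameter} $\gamma$ is the least number such that
\begin{equation}\label{eq:gamma}
\B(d/2)\le \B(d)/2+\gamma\qquad\text{for all }d\in\R_+^L .
\end{equation}
Call a load \emph{bundleable} if it lies in a feasible set of size two, and \emph{solo} otherwise. Let $M$ be the set of bundleable loads and $m=|M|$.

\paragraph{Spot market.}
Load $\ell$ has a class $\mathcal P_\ell$ of pricing policies, which may be dynamic. Policy $P$ has expected spot payment $S_\ell(P)$. It leaves the load unaccepted with probability $Q_\ell(P)$, independently of the other loads.

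\begin{assumption}[Pricing Oracle]
Given $\ell$ and $w\ge0$, an oracle returns a policy $P^*_\ell(w)$ that minimizes $S_\ell(P)+wQ_\ell(P)$ over $\mathcal P_\ell$, along with its payment $s_\ell(w)$ and its non-procurement probability $q_\ell(w)$.
\end{assumption}

\paragraph{Benchmark.}
The benchmark is the one in \eqref{eq:old}, namely equation (1) of \citet{kkl}:
\[
\opt=\min_{P_\ell\in\mathcal P_\ell}\ \sum_\ell S_\ell(P_\ell)+\E_{X_\ell\sim Q_\ell(P_\ell)}C(X).
\]
It uses one policy per load, so the price of a load does not react to the acceptance of other loads. We write $\alg$ for the same objective at the policies returned by an algorithm, averaged over its coin tosses. Polynomial time means polynomial in $L$, $|\A|$ and the bit length of the data and of the oracle's answers.

\section{Warm-up: Dual Frank Wolfe Without the Logarithm}\label{sec:warm}

Let $\Y=\{y\ge0: y(A)\le1\ \forall A\in\A\}$. By LP duality, the fractional covering number of $d$ is $\B^*(d)=\max_{y\in\Y}y^\top d$. This explicit convex function is uniformly close to $\B$.

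\begin{lemma}\label{lem:doubling}
For all $d\in\R^L_+$, we have $\B^*(d)\le\B(d)\le\B^*(d)+2\gamma$. Moreover $0\le\gamma\le m$, and $\gamma\ge1/4$ if $u\ge2$.
\end{lemma}

For a demand $x\in\R_+^L$ and a capacity $b\in\R$, define the fluid cost
\begin{align}
F(x,b)&=\min\Big\{a^\top z+\Am\Big(\sum_{A}t_A-b\Big)^{+}:\ z_\ell+\sum_{A\ni\ell}t_A\ge x_\ell\ \ \forall\ell,\quad z,t\ge0\Big\}\label{eq:primal}\\
&=\max\big\{\lambda^\top x-\mu b:\ 0\le\lambda\le a,\quad \lambda(A)\le\mu\ \ \forall A\in\A,\quad 0\le\mu\le\Am\big\}.\label{eq:dual}
\end{align}
Dropping a unit of capacity costs at most $\Am$, so for $b\ge0$ we may impose $\sum_At_A\le b$. Hence $F(\cdot,B)$ is the LP relaxation of $C$. The quality of this relaxation depends on
\[
\rho=\max_{y\in\Y}\|y_M\|_2\ \le\ \sqrt m .
\]

\begin{lemma}\label{lem:fluid}
For $x\in[0,1]^L$, we have $\E_{X\sim x}C(X)\le F(x,B)+\Am(2\gamma+\sqrt L/4)$. If $x_\ell\in\{0,1\}$ for every solo load, then $\sqrt L$ can be replaced by $\rho+1$.
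\end{lemma}

DFW starts from $(\lambda,\mu)=0$ and repeatedly moves toward a maximizer of \eqref{eq:dual} for the demand $q(\lambda)=(q_\ell(\lambda_\ell))_\ell$ and the capacity $B$. It returns the policies $P_\ell^*(\lambda_\ell)$ once
\begin{equation}\label{eq:stop}
F(q(\lambda),B)-\big(\lambda^\top q(\lambda)-\mu B\big)\le\epsilon .
\end{equation}

\begin{proposition}\label{prop:dfw}
DFW satisfies $\alg-\opt\le\Am(\sqrt L/4+2\gamma)+\epsilon$.
\end{proposition}

No analysis of DFW can remove the remaining dependence on $L$.

\begin{example}\label{ex:dfw}
Let $u=1$, $B=L/2$ and $a_\ell=4$, and let a price $p\in[0,1]$ be accepted with probability $p$. Then $\gamma=0$ and $q_\ell(w)=(1-w/2)^+$. For a constant demand vector, every maximizer of \eqref{eq:dual} has $\lambda_\ell=\mu$ for all $\ell$. By induction, so does every iterate of DFW. Let $q$ be the common non-procurement probability and $\Delta=Lq-B$. Since $\Delta$ has the sign of $1-\mu$, the left side of \eqref{eq:stop} is $4\Delta^+-\mu\Delta\ge|\Delta|$. So DFW stops with $|\Delta|\le\epsilon$.

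By the central limit theorem, the common probability $q=\frac12+\frac{t}{2\sqrt L}$ has cost
\[
L/4+\sqrt L\,H(t)+o(\sqrt L),\qquad H(t)=-t/2+2\,\E(t+Z)^+,
\]
uniformly for bounded $t$. For fixed $\epsilon$, DFW has $t\to0$. As $H'(0)=1/2$, a small negative $t$ is cheaper by $\Omega(\sqrt L)$. \qed
\end{example}

DFW loses here because it keeps no safety margin. The right margin depends on the variance of the residual demand, which in turn depends on the pricing policies. Our algorithm chooses the two together.

\section{The Variance-Corrected Linear Program}\label{sec:alg}

\subsection{Substitutability Controls the Bundleable Loads}

We first show that the bundleable loads need no safety margin at the accuracy we aim for.

\begin{lemma}\label{lem:structure}
For every contract family, $\rho^2\le320\,u\gamma^2$.
\end{lemma}

The reason is that bundleable loads can be arranged into a demand profile in which every contract is used efficiently. Random halving upsets this balance by about one standard deviation, and \eqref{eq:gamma} limits the resulting waste. The argument uses the fact that \eqref{eq:gamma} applies to demands with repeated loads.

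By Lemmas~\ref{lem:fluid} and~\ref{lem:structure}, replacing every bundleable load by its mean costs only $O(\sqrt u\,\gamma)\Am$. Taking $y=\one/u$ also gives $m\le320u^3\gamma^2$. Thus, for bounded $u$, the regime $\gamma=o(\sqrt L)$ contains only markets in which almost all loads are solo. It remains to handle those loads, while they share capacity with the others.

\subsection{The Corrected Fluid Problem}

In this subsection and in Algorithm~\ref{alg:vlp}, we scale costs so that $\Am=1$. We number the solo loads $1,\dots,L-m$ in order of nonincreasing $a_\ell$. A finite menu of policies suffices.

\begin{lemma}\label{lem:menu}
Restricting each load to the menu $\{P_\ell^*(j/N):j=0,\dots,N\}$ increases $\opt$ by at most $L/(2N)$.
\end{lemma}

Take $N=L$, and let $(s_{\ell j},q_{\ell j})$ be the payment and probability of option $j$ for load $\ell$. A \emph{mixture} $\xi$ gives each load a probability distribution $(\xi_{\ell j})_j$ on its menu. A load is \emph{pure} if its distribution is a point mass. Define the linear functions
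\[
S(\xi)=\sum_{\ell,j}\xi_{\ell j}s_{\ell j},\qquad
q_\ell=\sum_j\xi_{\ell j}q_{\ell j},\qquad
v_\ell=\begin{cases}\sum_j\xi_{\ell j}\,q_{\ell j}(1-q_{\ell j})&\ell\notin M,\\ 0&\ell\in M.\end{cases}
\]
Drawing the options independently has expected cost $\cost(\xi)=S(\xi)+\E_{X\sim q}C(X)$.

Let $V\in[L]$ be a guess for the variance, and let $W$ be a sum of $V$ independent uniform signs. The \emph{corrected fluid cost} is
\begin{equation}\label{eq:J}
J_V(\xi)=S(\xi)+\E\,F\Big(q+\frac{W}{2V}\,v,\ B-\frac W2\Big).
\end{equation}
The demand in \eqref{eq:J} is nonnegative, since $|W|\le V$ and $0\le v\le q$. By \eqref{eq:primal}, minimizing $J_V$ is a linear program with $V+1$ scenarios.

To interpret \eqref{eq:J}, fix $\mu$ in \eqref{eq:dual} and maximize over $\lambda$. The result is
\[
G(x_M,\mu)+\sum_{\ell\notin M}x_\ell\min\{a_\ell,\mu\}-\mu b,
\]
where $G(x_M,\cdot)$ is concave, piecewise linear and zero at $\mu=0$. Let $n_\mu(x_M)$ be its right derivative, and let $k(\mu)$ be the number of solo loads with $a_\ell>\mu$. The maximum of a concave function that vanishes at $0$ is the integral of the positive part of its derivative. So, for $x\ge0$,
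\begin{equation}\label{eq:integral}
F(x,b)=\int_0^1\Big(n_\mu(x_M)+\sum_{\ell\le k(\mu)}x_\ell-b\Big)^+d\mu .
\end{equation}
For a mixture $\xi$, define the excess demand and the solo variance at contract price $\mu$:
\[
f_\mu=n_\mu(q_M)+\sum_{\ell\le k(\mu)}q_\ell-B,\qquad V_\mu=\sum_{\ell\le k(\mu)}v_\ell .
\]
Then \eqref{eq:integral} gives
\begin{equation}\label{eq:Jint}
J_V(\xi)=S(\xi)+\int_0^1\E\Big(f_\mu+\frac{V+V_\mu}{2V}\,W\Big)^+d\mu .
\end{equation}
The noise in \eqref{eq:Jint} has standard deviation $(V+V_\mu)/(2\sqrt V)$, which is the tangent to $\sqrt{V_\mu}$ at $V$. We compare both $J_V$ and the true cost with the Gaussian cost
\[
\Psi(\xi)=S(\xi)+\int_0^1\psi(f_\mu,V_\mu)\,d\mu,\qquad \psi(f,t)=\E(f+\sqrt t\,Z)^+ .
\]

\begin{lemma}\label{lem:gauss}
If every solo load is pure in $\xi$, then $\Psi(\xi)-\frac12\le\cost(\xi)\le\Psi(\xi)+2\gamma+\frac\rho4+\frac34$.
\end{lemma}

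\begin{lemma}\label{lem:tangent}
Every mixture satisfies $\Psi(\xi)-2\le\min_{V\in[L]}J_V(\xi)\le\Psi(\xi)+\frac94$.
\end{lemma}

Lemma~\ref{lem:tangent} says that one guess $V$ serves all prices $\mu$ at once. The variance matters only where $f_\mu$ is close to zero, and $V_\mu$ cannot change unless $f_\mu$ changes at least as much. The last ingredient makes the solo loads pure.

\begin{lemma}\label{lem:round}
Given a mixture $\xi$, one can compute in polynomial time a mixture $\xi'$ in which every solo load is pure and $\Psi(\xi')\le\Psi(\xi)+\frac52$.
\end{lemma}

\subsection{Algorithm}

\begin{algo}[Variance-Corrected LP]\label{alg:vlp}\leavevmode
\begin{enumerate}
\item \textbf{Build menus.} For every load, query the oracle at $w=0,1/L,\dots,1$.
\item \textbf{Solve.} Minimize $J_V$ for each $V\in[L]$. Let $\xi$ attain the smallest of these values.
\item \textbf{Round.} Compute $\xi'$ from $\xi$ by Lemma~\ref{lem:round}.
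\item \textbf{Return} the option of each solo load in $\xi'$. For each bundleable load, return an option drawn independently from $\xi'$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:vlp} makes $L(L+1)$ oracle calls, runs in polynomial time, and satisfies
\[
\alg-\opt\ \le\ \Am\Big(2\gamma+\min\Big\{\sqrt{20u}\,\gamma,\ \frac{\sqrt m}{4}\Big\}+9\Big).
\]
In particular, $\alg-\opt\le32\sqrt u\,\gamma\,\Am$ whenever $u\ge2$.
\end{theorem}

The second term in the minimum shows that the algorithm is within $9\Am$ of the guarantee of Proposition~\ref{prop:dfw}, however large $u$ is. The output has the same form as that of DFW: one terminal cost per load, to be passed to the pricing engine. If the functions $q_\ell(\cdot)$ are Lipschitz, as \citet{kkl} assume, the proof also gives a deterministic algorithm with the same guarantee.

\section{Applications}\label{sec:app}

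We now consider the three contract families studied by \citet{kkl}.

\subsection{Lane-Level Contracts}

Here $u=1$ and $\gamma=0$. Theorem~\ref{thm:main} gives regret at most $9\Am$, where DFW can lose $\Omega(\sqrt L)\Am$. More computation makes the constant arbitrarily small, which completes the proof of \eqref{eq:new}.

\begin{theorem}\label{thm:lane}
If $u=1$, then for every $\delta\in(0,1/2)$ a deterministic algorithm achieves $\alg-\opt\le\delta\Am$ in $(L/\delta)^{O(1/\delta^2)}$ arithmetic operations and oracle calls.
\end{theorem}

\subsection{Bipartite Round-Trip Contracts}

Here the feasible pairs are the edges of a bipartite graph, so $u=2$, and Theorem~\ref{thm:main} gives regret at most $(9\gamma+9)\Am$. This is optimal up to a constant factor.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that the following holds for every fixed rational $\tau\in(0,1]$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm achieves $\alg-\opt\le c\gamma\Am$ on all bipartite round-trip instances with $\gamma=\Theta(L^\tau)$. The same holds for randomized algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The instances use static pricing and have $O(1)$-Lipschitz $q_\ell(\cdot)$, $q_\ell(0)=1$, $\nu=1/5$ and $\gamma<B/4$.
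\end{theorem}

These instances satisfy all the assumptions of \citet{kkl}. Computing $C(X)$ on them is a matching problem, so the hardness lies in choosing the prices. The case $\tau=1$ shows that sublinear regret is out of reach without some substitutability condition.

\subsection{Regional Contracts}

For regional contracts with $K$ areas and $T$ time slots, \citet[Proposition~3]{kkl} show that $\gamma\le\sqrt{LK\log(T)/2}$. For fixed $K$ and $T$, the bound \eqref{eq:old} then has order $\sqrt L\log L$. Proposition~\ref{prop:dfw} improves it to $\Am\sqrt L\,\big(\sqrt{2K\log T}+\frac14\big)+\epsilon$ with no change to the algorithm.

\section{Conclusion}

When contracts carry boundedly many loads, the regret that efficient algorithms can guarantee is of order $\gamma$, with no separate dependence on the size of the market. Three questions remain open. Can the factor $\sqrt u$ in \eqref{eq:new} be removed? Can the running time in Theorem~\ref{thm:lane} be made polynomial in $1/\delta$? What regret is achievable against a stronger benchmark whose prices react to the acceptances of other loads?

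\appendix

\section{Missing Proofs for Section~\ref{sec:warm}}

\subsection{Proof of Lemma~\ref{lem:doubling}}

Jensen's inequality gives $\B\ge\B^*$. Each of these functions equals its value at $d_M$ plus $\sum_{\ell\notin M}d_\ell$. A basic optimal fractional cover of $d_M$ uses at most $m$ sets, and rounding their weights up covers $\lceil d_M\rceil$. Hence $\B\le\B^*+m$. It follows that $\B(d/2)\le\B^*(d)/2+m\le\B(d)/2+m$, so $\gamma\le m$. Taking $d=0$ gives $\gamma\ge0$.

Applying \eqref{eq:gamma} $k$ times gives
\[
\B(d)\le2^{-k}\B(2^kd)+2\gamma\le\B^*(d)+2^{-k}m+2\gamma ,
\]
and we let $k\to\infty$. Finally, the indicator $d$ of a feasible pair has $\B(d)=1$ and $\B(d/2)=3/4$. So $\gamma\ge1/4$ if $u\ge2$. \qed

\subsection{Proof of Lemma~\ref{lem:fluid}}

We have $F(x,B)=\min\{a^\top(x-d):0\le d\le x,\ \B^*(d)\le B\}$. Let $d$ be a minimizer, and choose $y\in\Y$ with $y^\top d=\B^*(d)$. Couple $Y\sim d$ and $X\sim x$ so that $Y\le X$. Cover $Y$ with $\B(Y)$ sets, and discard any sets in excess of $B$. This shows that
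\[
C(X)\le a^\top(X-Y)+\Am(\B(Y)-B)^+ .
\]
Since $\B(Y)\ge y^\top Y$ and $y^\top d\le B$,
\[
(\B(Y)-B)^+\le\big(\B(Y)-y^\top Y\big)+\big(y^\top(Y-d)\big)^+ .
\]
The first term has mean $\B(d)-\B^*(d)\le2\gamma$. The second is the positive part of a centered variable, so its mean is at most $\frac12\big(\sum_\ell y_\ell^2d_\ell(1-d_\ell)\big)^{1/2}\le\sqrt L/4$.

Now suppose that $x$ is integral on the solo loads. If two solo coordinates of $d$ are fractional, shift mass to the one with the larger $a_\ell$ until one of them is integral. This preserves feasibility and optimality. We may therefore start from a minimizer $d$ with at most one fractional solo coordinate. The last bound then becomes $\sqrt{\rho^2+1}/4\le(\rho+1)/4$. \qed

\subsection{Proof of Proposition~\ref{prop:dfw}}

Let $(\lambda,\mu)$ be the final iterate. Weak duality gives $C(X)\ge\lambda^\top X-\mu B$ for every $X$. Minimizing load by load gives $\opt\ge\sum_\ell s_\ell(\lambda_\ell)+\lambda^\top q(\lambda)-\mu B$. By Lemma~\ref{lem:fluid} and \eqref{eq:stop}, $\alg$ exceeds the right side by at most $\Am(2\gamma+\sqrt L/4)+\epsilon$. \qed

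\section{Missing Proofs for Section~\ref{sec:alg}}

\subsection{Proof of Lemma~\ref{lem:structure}}

If $u=1$ then $\rho=0$, so let $u\ge2$. We use two inequalities. First, if $X$ is a sum of $k$ indicators of feasible sets, then $\B(X)\le k$, and \eqref{eq:gamma} gives
\begin{equation}\label{eq:test}
\E_{Y\sim X/2}\ \max_{y\in\Y}y^\top Y\ \le\ k/2+\gamma .
\end{equation}
Second, independent uniform signs $\varepsilon_i$ satisfy Khintchine's inequality $\E|\sum_ic_i\varepsilon_i|\ge\|c\|_2/\sqrt2$ \citep{szarek}.

Call two loads \emph{neighbors} if they form a feasible pair. Let $I\subseteq M$ be a maximal set containing no two neighbors, and let $R=M\setminus I$. Every load of $R$ has a neighbor in $I$, and every load of $I$ has a neighbor in $R$. For $z\in\Y$ supported on $R$, define
\[
h_i(z)=\max_{A\in\A:\,i\in A}z(A)\quad(i\in I),\qquad \hat z=z+\sum_{i\in I}(1-h_i(z))\one_{\{i\}} .
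\]
A feasible set contains at most one load of $I$. Therefore $\one_I\in\Y$ and $\hat z\in\Y$.

\medskip\noindent\textbf{Step 1 (The size of $I$).}
Put $g=4\sqrt2\,\gamma$. Let $D\subseteq R$ be nonempty. For each $j\in D$, let $I_j\subseteq I$ consist of loads whose only neighbor in $D$ is $j$. We claim that
\begin{equation}\label{eq:stars}
\sum_{j\in D}\sqrt{|I_j|}\ \le\ g\,r,\qquad r=\min\{u,|D|\}.
\end{equation}
Apply \eqref{eq:test} to $X=\sum_{j\in D}\sum_{i\in I_j}\one_{\{i,j\}}$. Given $Y$, let $z$ equal $1/r$ on $\{j\in D:Y_j>Y(I_j)\}$ and zero elsewhere. Then $z\in\Y$, and $h_i(z)=z_j$ for $i\in I_j$. Hence
\[
\hat z^\top Y=\sum_{j\in D}Y(I_j)+\frac1r\sum_{j\in D}\big(Y_j-Y(I_j)\big)^+ .
\]
The first sum has mean $k/2$. Jensen's inequality in $Y_j$, followed by Khintchine's inequality, gives
\[
\E\big(Y_j-Y(I_j)\big)^+\ge\E\big(|I_j|/2-Y(I_j)\big)^+\ge\sqrt{|I_j|}/(4\sqrt2).
\]
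This proves \eqref{eq:stars}. The case $|D|=1$ shows that each load of $R$ has at most $g^2$ neighbors in $I$.

Suppose that $I'\subseteq I$ and that each load of $R$ has at most $\Delta$ neighbors in $I'$. Write $N(D)$ for the set of neighbors of $D$ in $I'$, and choose $D\subseteq R$ to maximize $|N(D)|-\Delta|D|/4$. Removing a load from $D$ does not help, so each $j\in D$ is the only neighbor in $D$ of at least $\Delta/4$ loads. By \eqref{eq:stars}, $|D|\sqrt\Delta/2\le gu$, and thus
\[
|N(D)|\le\Delta|D|\le2gu\sqrt\Delta .
\]
Adding a load to $D$ does not help either, so each load of $R$ has at most $\Delta/4$ neighbors in $I'\setminus N(D)$.

Start from $(I',\Delta)=(I,g^2)$ and repeatedly replace this pair by $(I'\setminus N(D),\Delta/4)$. Once $\Delta<1$, the set $I'$ is empty. Summing the geometric series gives $|I|\le4ug^2=128u\gamma^2$.

\medskip\noindent\textbf{Step 2 (Tight loads have small weight).}
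Let $z\in\Y$ be supported on $R$. Call a feasible set $A$ \emph{tight} if it contains some $i\in I$ with $z(A)=h_i(z)$. Let $T(z)$ be the set of loads of $R$ that lie in a tight set. We claim that
\begin{equation}\label{eq:tight}
\|z_{T(z)}\|_2\le8\gamma .
\end{equation}
Select each tight set independently with probability $1/2$, and let $X$ be the sum of the selected indicators. For $j\in T(z)$, the entry $X_j$ is odd with probability $1/2$. We can therefore fix a selection, of $k$ sets say, such that
\[
\sum_{j:\,X_j\text{ odd}}z_j^2\ge\|z_{T(z)}\|_2^2/2 .
\]
Both $\one_I$ and $\hat z$ give weight one to each tight set, so $\one_I^\top X=\hat z^\top X=k$. For $Y\sim X/2$, the entries of $Y-X/2$ are independent and uniform on $\{\pm\frac12\}$ where $X$ is odd, and zero elsewhere. Hence
\[
\E\max\{\one_I^\top Y,\hat z^\top Y\}=\frac k2+\frac12\,\E\big|(\hat z-\one_I)^\top(Y-X/2)\big|\ \ge\ \frac k2+\frac{\|z_{T(z)}\|_2}{8}.
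\]
Now \eqref{eq:tight} follows from \eqref{eq:test}.

\medskip\noindent\textbf{Step 3 (Every load of $R$ is tight at some scale).}
Fix $y\in\Y$. Let $K=\lceil\log_2u\rceil$ and $z^0=y_R$. For $k=1,\dots,K$, let $z^k$ be a coordinatewise maximal element of
\[
\{z:\ z^{k-1}/2\le z\le y_R,\quad h_i(z)\le2^{-k}\ \ \forall i\in I\}.
\]
This set is compact, lies in $\Y$, and contains $z^{k-1}/2$. If $z_j^k<y_j$, maximality forces $j\in T(z^k)$. If $k$ is the first index with $z_j^k<y_j$, then also $z^k_j\ge y_j/2$. By \eqref{eq:tight}, the loads with first index $k$ contribute at most $256\gamma^2$ to $\|y_R\|_2^2$.

The remaining loads have $z_j^K=y_j$. Let $z\ge z^K$ be maximal among the vectors supported on $R$ with $h_i(z)\le1/u$ for all $i\in I$. Every load of $R$ has a neighbor in $I$, so all entries of $z$ are at most $1/u$, and $z\in\Y$. Maximality gives $T(z)=R$. Hence the remaining loads contribute at most $64\gamma^2$.

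Finally, $y\le\one$, and $4K+1\le3u$ for $u\ge2$. Therefore
\[
\|y_M\|_2^2\le|I|+64(4K+1)\gamma^2\le320u\gamma^2 .\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:menu}}

Fix the policies of all loads other than $\ell$. Up to a constant, the objective is $S_\ell(P)+wQ_\ell(P)$, where $w\in[0,a_\ell]\subseteq[0,1]$ is the expected increase in $C$ from adding $\ell$ to the residual set. Let $w'$ be the nearest grid point and $P'=P_\ell^*(w')$. For every $P$, optimality of $P'$ at $w'$ gives
\[
S_\ell(P')+wQ_\ell(P')-S_\ell(P)-wQ_\ell(P)\le(w-w')\big(Q_\ell(P')-Q_\ell(P)\big)\le\frac1{2N}.
\]
Make this replacement for one load after another. \qed

\subsection{Proof of Lemma~\ref{lem:gauss}}

Let $U_i$ be independent and centered, with total variance $t>0$. The mean central limit theorem (\citealp{goldstein}; \citealp[Theorem~4]{tyurin}) states that the Wasserstein-1 distance between $\sum_iU_i$ and $\sqrt t\,Z$ is at most $t^{-1}\sum_i\E|U_i|^3$. Since $x^+=(x+|x|)/2$, it follows that
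\begin{equation}\label{eq:clt}
\Big|\E\Big(f+\sum_iU_i\Big)^+-\psi(f,t)\Big|\le\frac b2\qquad\text{if }|U_i|\le b\text{ for all }i .
\end{equation}
This also holds trivially for $t=0$.

Let $X\sim q$, and let $\bar X$ agree with $X$ on the solo loads and with $q$ on $M$. Condition on the solo coordinates. Since $F(\cdot,B)$ is convex and at most $C$, Jensen's inequality and Lemma~\ref{lem:fluid} give
\[
\E F(\bar X,B)\le\E C(X)\le\E F(\bar X,B)+2\gamma+(\rho+1)/4 .
\]
By \eqref{eq:integral},
\[
\E F(\bar X,B)=\int_0^1\E\Big(f_\mu+\sum_{\ell\le k(\mu)}(X_\ell-q_\ell)\Big)^+d\mu .
\]
The solo loads are pure, so the inner sum has variance $V_\mu$. Apply \eqref{eq:clt} with $b=1$. \qed

\subsection{Proof of Lemma~\ref{lem:tangent}}

The function $\psi$ is $1$-Lipschitz in $f$. Also $\partial_t\psi=\varphi(f/\sqrt t)/(2\sqrt t)$, where $\varphi$ is the standard normal density. Since $|x|\varphi(x)\le1/4$ and $\varphi\le2/5$, for $\Delta>0$ we have
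\begin{equation}\label{eq:psi}
0\le\psi(f,t+\Delta)-\psi(f,t)\le\min\Big\{\frac{\Delta}{8|f|},\ \frac25\sqrt\Delta\Big\}.
\end{equation}
We compare the integrands of $J_V$ and $\Psi$. Fix $f\in\R$ and $t\ge0$, and put $\theta=(V+t)/(2V)$. Then $\theta^2V-t=(t-V)^2/(4V)\ge0$.

\medskip\noindent\textbf{Step 1 (No guess underestimates by much).}
Let $k=\max\{1,\lfloor\theta/2\rfloor\}$, and let $\bar W$ be the average of $k$ independent copies of $W$. Then $\theta\bar W$ is a sum of independent centered terms of absolute value $\theta/k\le4$. Its variance is $\theta^2V/k$. This is at least $t$: for $k=1$ by the identity above, and otherwise because $\theta^2V/k\ge2\theta V=V+t$. Jensen's inequality, \eqref{eq:clt} and \eqref{eq:psi} give
\[
\E(f+\theta W)^+\ge\E(f+\theta\bar W)^+\ge\psi(f,t)-2 .
\]
By \eqref{eq:Jint}, $J_V(\xi)\ge\Psi(\xi)-2$ for every $V$.

\medskip\noindent\textbf{Step 2 (One guess fits every price).}
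For $\mu<\mu'$ we have $n_\mu\ge n_{\mu'}$. Together with $v\le q$, this gives
\[
0\le V_\mu-V_{\mu'}\le f_\mu-f_{\mu'}\le|f_\mu|+|f_{\mu'}| .
\]
So the compact intervals $[V_\mu-|f_\mu|,V_\mu+|f_\mu|]$ intersect pairwise. Each of them also meets $[0,L/4]$. Hence they have a common point $t_0\in[0,L/4]$. The guess $V=\lfloor t_0\rfloor+1\in[L]$ satisfies $|V_\mu-V|\le|f_\mu|+1$ for all $\mu$.

\medskip\noindent\textbf{Step 3 (That guess is accurate).}
It remains to show that $|t-V|\le|f|+1$ implies $\E(f+\theta W)^+\le\psi(f,t)+9/4$.

If $|f|\ge\theta V$, then $f+\theta W$ never changes sign, so the left side equals $f^+\le\psi(f,t)$. Otherwise $t-V<(V+t)/2+1$, so $t<3V+2\le5V$. Hence $\theta<3$ and $|t-V|\le4V$, which gives $\theta^2V-t\le|t-V|\le|f|+1$. Apply \eqref{eq:clt}, and then \eqref{eq:psi} with the increments $|f|$ and $1$:
\[
\E(f+\theta W)^+\le\psi(f,t+|f|+1)+\tfrac32\le\psi(f,t)+\tfrac18+\tfrac25+\tfrac32\le\psi(f,t)+\tfrac94 .\tag*{\qed}
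\]

\subsection{Proof of Lemma~\ref{lem:round}}

Leave the bundleable loads unchanged, and proceed in stages $k=1,\dots,L-m$. In stage $k$, repeat the following move as long as three of the loads $1,\dots,k$ are not pure.

For each of the three loads, pick two options in its support and consider transferring weight between them. Requiring $\sum_{\ell\le k}q_\ell$ and $\sum_{\ell\le k}v_\ell$ to stay fixed puts two homogeneous equations on the three transfers, so there is a nonzero solution. Choose its sign so that $S$ does not increase, and follow it until some weight reaches zero.

Each move shrinks a support, so there are at most $L^2$ moves. After the last stage, give each of the at most two solo loads that are not pure the option of least payment in its support. The result $\xi'$ has $S(\xi')\le S(\xi)$.

At the end of stage $k$, both sums over $\ell\le k$ have their original values. At most two of these loads are not pure at that time, and only they can change later. Hence each prefix sum of $q$ changes by at most $2$, and each prefix sum of $v$ by at most $1/2$. The same bounds hold for $f_\mu$ and $V_\mu$. By \eqref{eq:psi}, $\Psi$ increases by at most $2+\frac25\sqrt{1/2}<\frac52$. \qed

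\subsection{Proof of Theorem~\ref{thm:main}}

The algorithm solves $L$ linear programs of polynomial size and applies Lemma~\ref{lem:round}. Let $\xi^*$ be a best pure choice from the menus. Lemmas~\ref{lem:tangent}, \ref{lem:gauss} and~\ref{lem:menu} give
\[
\min_VJ_V(\xi)\le\min_VJ_V(\xi^*)\le\Psi(\xi^*)+\tfrac94\le\cost(\xi^*)+\tfrac{11}4\le\opt+\tfrac{13}4 .
\]
Lemmas~\ref{lem:gauss}, \ref{lem:round} and~\ref{lem:tangent} give
\[
\alg=\cost(\xi')\le\Psi(\xi)+2\gamma+\tfrac\rho4+\tfrac{13}4\le\min_VJ_V(\xi)+2\gamma+\tfrac\rho4+\tfrac{21}4 .
\]
Thus $\alg-\opt\le2\gamma+\rho/4+17/2$. Lemma~\ref{lem:structure} and $\rho\le\sqrt m$ give the first claim. If $u\ge2$, then $9\le36\gamma$ by Lemma~\ref{lem:doubling}, and $38+\sqrt{20u}\le32\sqrt u$. This gives the second claim.

For the deterministic version, suppose that each $q_\ell(\cdot)$ is $\beta$-Lipschitz. For $\ell\in M$, let $(\bar s,\bar q)$ be its mean payment and probability under $\xi'$. Two menu options bracket $\bar q$. Bisection between them finds $w\in[0,1]$ with $|q_\ell(w)-\bar q|\le1/(4L)$ in $O(\log(2+\beta L))$ calls. Optimality at $w$ gives $s_\ell(w)+wq_\ell(w)\le\bar s+w\bar q$, so $s_\ell(w)\le\bar s+1/(4L)$. Using $P_\ell^*(w)$ in place of the random draw therefore adds at most $1/(2L)$ per load, and the constant $17/2$ becomes at most $9$. \qed

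\section{Missing Proofs for Section~\ref{sec:app}}

\subsection{Proof of Theorem~\ref{thm:lane}}

For even $K$, partition $[0,1]$ into $K$ cells of length $1/K$. The \emph{signature} of a list of probabilities records, for each cell, the number of entries in it, their sum and their sum of squares.

\begin{lemma}\label{lem:moments}
Let $U$ and $U'$ be sums of independent Bernoulli variables whose lists of probabilities have the same signature. For every integer $B$, we have $|\E(U-B)^+-\E(U'-B)^+|=O(K^{-1/2})$, with an absolute constant.
\end{lemma}

\begin{proof}
The two sums have the same mean and the same variance $t$. Let $\chi,\chi'$ be their characteristic functions, and put $z=e^{i\theta}-1$. For an integer $n$, Fej\'er's identity gives $|n|=\frac2\pi\int_0^\pi(1-\cos n\theta)|z|^{-2}d\theta$. Since $x^+=(x+|x|)/2$, the difference in question is at most
\begin{equation}\label{eq:fourier}
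\frac1\pi\int_0^\pi\frac{|\chi(\theta)-\chi'(\theta)|}{|z|^2}\,d\theta .
\end{equation}
Let $\eta=K^{-1/2}$. The range $\theta\ge\pi-\eta$ contributes $O(\eta)$.

For $\theta<\pi-\eta$ and $q\in[0,1]$, put $g(q)=\log(1+qz)$, using the principal branch. Then $\chi=\exp\sum_\ell g(q_\ell)$, and likewise for $\chi'$. We have
\[
|1+qz|^2=1-q(1-q)|z|^2\ge\cos^2(\theta/2).
\]
So both exponents have real part at most $-t|z|^2/2$, and $|g'''|=O(|z|^3\eta^{-3})$.

On each cell, expand $g$ to second order about the endpoint $p$ that is closer to $\{0,1\}$. The Taylor polynomials have the same total for both lists. An entry $q$ in the cell has $|q-p|\le\min\{1/K,2q(1-q)\}$, so $|q-p|^3\le2q(1-q)/K^2$. Hence the exponents differ by $O(t|z|^3\eta^{-3}K^{-2})=O(\eta\,t|z|^3)$.

The integrand of \eqref{eq:fourier} is therefore $O(\eta\,t|z|e^{-t|z|^2/2})$. Since $2\theta/\pi\le|z|\le\theta$, its integral is $O(\eta)$.
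\end{proof}

Scale so that $\Am=a_1=1$, and set $a_{L+1}=0$. The contracts carry the $B$ most expensive residual loads, so
\[
C(X)=\sum_{k=1}^L(a_k-a_{k+1})(X_1+\dots+X_k-B)^+ .
\]
Use the menus of Lemma~\ref{lem:menu} with $N=\lceil L/\delta\rceil$. For the computation, round their probabilities to multiples of $1/N$. This changes the cost of any choice of options by at most $\delta$. Take $K=2\lceil\delta^{-2}\rceil$.

Build a layered graph whose nodes in layer $k$ are the signatures attainable by loads $1,\dots,k$. A layer has at most $(LN^2+1)^{3K}$ nodes. For each node, store one list that attains it, and compute $\E(U-B)^+$ for that list by convolution. Signatures are additive, so each option of load $k$ defines an arc from each node of layer $k-1$ to a node of layer $k$. The length of the arc is the payment of the option plus $(a_k-a_{k+1})$ times the value stored at its head.

Paths through the layers correspond to choices of options. The weights $a_k-a_{k+1}$ sum to one, so by Lemma~\ref{lem:moments} the length of a path is within $O(\delta)$ of its cost. A shortest path therefore has regret $O(\delta)$. Rescaling $\delta$ completes the proof. \qed

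\subsection{Proof of Theorem~\ref{thm:hard}}

There is a rational $\kappa\in(0,1)$ such that approximating the maximum independent set within a factor $1-\kappa$ is NP-hard on graphs of maximum degree three \citep{ak}. Let $H$ be such a graph, with $n$ vertices. We may assume that no vertex is isolated. Its independence number satisfies $\alpha\ge n/4$. Put $p=\kappa/56$ and $c=p^2/5$.

\medskip\noindent\textbf{Step 1 (The instance).}
Create one load for each vertex and each edge of $H$. Add dummy loads until $L=60\lceil n^{1/\tau}\rceil$, and set $B=L/4$ and $a_\ell=1$. A feasible pair consists of a vertex and an incident edge. The instance is bipartite, $\Am=2$, and $\nu=1/5$ is valid. Pricing is static:
\begin{itemize}
\item A dummy load is never accepted.
\item An edge load may be offered at any price $x\in[0,p^2]$, and is accepted with probability $(1-p)x/p^2$.
\item For a vertex load $i$, the carrier's reservation price is uniform on $[b_i,b_i+p^2]$, where $b_i=1-p(\deg i-1)$.
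\end{itemize}
The oracle is explicit. Each $q_\ell(\cdot)$ is $1/(2p^2)$-Lipschitz and has $q_\ell(0)=1$.

Lemma~\ref{lem:doubling} gives $\gamma\le m\le5n/2<B/4$. For a lower bound, let $d$ be the indicator of a maximum independent set together with one incident edge for each of its vertices. These loads form $\alpha$ disjoint feasible pairs and no other pair. So $\B(d)=\alpha$ and $\B(d/2)=3\alpha/4$, which gives $\gamma\ge n/16$. Hence $\gamma=\Theta(L^\tau)$.

\medskip\noindent\textbf{Step 2 (The cost).}
Let $\mat(X)\le n$ be the largest number of disjoint feasible pairs in a residual set $X$. The contracts cover at most $B+\mat(X)$ of its loads. They can cover that many, because $B\ge n$ and $X$ contains at least $B$ dummy loads. Thus $C(X)=|X|-B-\mat(X)$.

Fix the non-procurement probabilities $q=(q_i)$ of the vertex loads. Define
\[
\Phi(q)=\sum_ib_i(1-q_i)+\E C(X),
\]
where each edge load is residual with probability exactly $p$. Under any policy, an edge load is residual with probability at least $p$, and $C$ is monotone. So any policies with vertex probabilities $q$ cost at least $\Phi(q)$. Conversely, every $q\in[0,1]^n$ is attained at a cost of at most $\Phi(q)+5np^2/2$.

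Let $D$ be the number of residual edges that have a residual endpoint. Let $D'$ be the number of pairs of residual edges that share a vertex of $H$. Then
\[
D-D'\le\mat(X)\le D,
\]
because deleting one edge from each such pair leaves vertex-disjoint edges. Moreover $\E D=p\sum_{ij\in E(H)}(q_i+q_j-q_iq_j)$ and $\E D'\le3np^2$. By the choice of the $b_i$, there is a constant $c_0$, independent of $q$, such that
\[
c_0-p\,\phi(q)\le\Phi(q)\le c_0-p\,\phi(q)+3np^2,\qquad \phi(q)=\sum_iq_i-\sum_{ij\in E(H)}q_iq_j .
\]

\medskip\noindent\textbf{Step 3 (Recovering an independent set).}
The indicator of a maximum independent set shows that $\opt\le c_0-p\alpha+6np^2$. Policies with vertex probabilities $q$ therefore have regret at least $p(\alpha-\phi(q))-6np^2$. If their regret is at most $c\gamma\Am\le np^2$, then
\[
\alpha-\phi(q)\le7np\le28p\alpha=\kappa\alpha/2 .
\]
Since $\phi$ is multilinear, we can round $q$ to a set of vertices, one coordinate at a time, without decreasing $\phi$. Deleting one endpoint of each edge inside this set leaves an independent set of size at least $\phi(q)$. This is a $(1-\kappa)$-approximation, which proves the deterministic claim.

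For a randomized algorithm, the last display holds in expectation. The rounding shows that $\alpha-\phi(q)\ge0$ always. By Markov's inequality, we obtain a $(1-\kappa)$-approximation with probability at least $1/2$, and repetition gives $\mathrm{NP}\subseteq\mathrm{BPP}$. \qed

\end{document}
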